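\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\bfk{\mathbf{k}}
\def\C{\mathbf{C}}
\def\Qbar{\overline{\mathbf{Q}}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\H{\mathcal{H}}
\def\GL{\mathsf{GL}}
\def\PGL{\mathsf{PGL}}
\def\Pic{\mathrm{Pic}}
\def\diag{\mathrm{diag}}
\def\git{/\!\!/}
\newcommand{\sect}[1]{\medskip\noindent{\bf #1. --}}

\begin{document}

\title{Splitting of projective bundles with an endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{1. The results}
We work over an algebraically closed field $\bfk$ of characteristic $0$, and $B$ denotes a connected, reduced and proper $\bfk$-scheme. A {\bf cover} of $B$ is a connected finite \'etale cover. A {\bf $\P^n$-bundle}, for $n\geq 1$, is a morphism $\pi\colon X\to B$ that is \'etale locally isomorphic to $B\times\P^n\to B$; an example is the bundle $\P(E)$ of lines in a vector bundle $E$ of rank $n+1$. It is {\bf split} if it is isomorphic to $\P(L_0\oplus\cdots\oplus L_n)$ for some line bundles $L_i$.

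A morphism of $\P^n$-bundles that sends fibers to fibers is given on each fiber by forms of some fixed degree $d$, its {\bf fiber degree}. For instance, raising the coordinates to the power $d$ maps $\P(\bigoplus L_i)$ onto $\P(\bigoplus L_i^{d})$. Up to a cover, no other pair of bundles is related in this way.

\begin{thmA}
Let $X$ and $Y$ be $\P^n$-bundles over $B$, and let $\varphi\colon X\to Y$ be a $B$-morphism of fiber degree $d\geq 2$. There are a cover $\nu\colon B'\to B$ and line bundles $L_1,\ldots,L_n$ on $B'$ such that
\[
\nu^*X\simeq \P(\O\oplus L_1\oplus\cdots\oplus L_n),\qquad
\nu^*Y\simeq \P(\O\oplus L_1^{d}\oplus\cdots\oplus L_n^{d}).
\]
Moreover, $X$ and $Y$ both split on a cover whose degree is bounded in terms of $n$ alone.
\end{thmA}

An endomorphism $f$ of $X$ {\bf lies over} an endomorphism $g$ of $B$ if $\pi\circ f=g\circ\pi$. When $B$ is a projective manifold, every surjective endomorphism of $X$ has an iterate of this type (Lemma~\ref{lem:iterate}).

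\begin{thmB}
Let $f$ be an endomorphism of a $\P^n$-bundle $X\to B$ that lies over $g$ and has fiber degree $d\geq 2$. There are a cover $\nu\colon B'\to B$, a lift $g'\colon B'\to B'$ of $g$, line bundles $L_1,\ldots,L_n$ on $B'$, and an integer $m\geq 1$ such that
\[
\nu^*X\simeq \P(\O\oplus L_1\oplus\cdots\oplus L_n)
\quad\text{and}\quad
(g'^{\,m})^*L_i\simeq L_i^{d^m}\ \text{ for all } i.
\]
Conversely, such data provide an endomorphism of $\nu^*X$ over $g'^{\,m}$, of fiber degree $d^m$.
\end{thmB}

Amerik asked in~\cite{Am} which projective bundles have non-invertible endomorphisms. She answered the question when $g$ is the identity. She also proved that a rank two bundle with an endomorphism of fiber degree $\geq 2$ splits after a finite, possibly ramified, base change, and left the higher ranks open. Amerik and Kuznetsova obtained the splitting in every rank when $B$ is simply connected and $H^1(B,L)=0$ for all line bundles $L$; they raised the case of an arbitrary toric base~\cite{AK}. Bundles of degree $0$ on elliptic curves are treated in~\cite{NZ}. Tangent and cotangent bundles of toric manifolds are treated in~\cite{GNZ}, for a toric map $g$, and the general splitting is stated there as an expectation.

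Theorem~B settles this splitting problem for every base and every rank. In particular it answers the question of~\cite{AK}, and it gives a case of Fakhruddin's question~\cite[Question 4.4]{Fa}.

\begin{corC}
\begin{enumerate}
\item If $B$ has no non-trivial cover and $\P(E)$ has an endomorphism of fiber degree $\geq 2$, then $E$ is a direct sum of line bundles.
\item A $\P^n$-bundle over a complete toric variety has an endomorphism of fiber degree $\geq 2$ if and only if it is split.
\item A tower of projective bundles over a smooth projective toric variety is toric as soon as it has a polarized, or more generally an int-amplified, endomorphism.
\end{enumerate}
\end{corC}

Theorem~B also has an arithmetic consequence; the definitions are recalled in Section~6.

\begin{thmD}
Let $B$ be a smooth projective variety over $\Qbar$. If the Kawaguchi--Silverman conjecture holds for the surjective endomorphisms of $B$, then it holds for the surjective endomorphisms of every $\P^n$-bundle over $B$.
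\end{thmD}

The conjecture was known for projective bundles over curves~\cite{LS,NZ}, over abelian varieties, and over manifolds of Picard number one~\cite{LM,MWY}; see~\cite{GNZ} for some toric cases. By~\cite{MSS,LS,Ma}, Theorem~D adds all projective bundles over smooth surfaces, over hyperk\"ahler manifolds, and over manifolds of Fano type.

Sections~2 to~4 contain the proof of Theorem~A. Theorem~B and Corollary~C are derived in Section~5, and Theorem~D in Section~6. Section~7 shows that Theorems~A and~B fail in positive characteristic, even for separable maps.

\begin{eg}
The cover cannot be omitted. Let $\Gamma=\{z\mapsto \pm z^{\pm 1}\}\subset \PGL_2(\bfk)$ act on an elliptic curve $C$ by translations of order $2$. The map $z\mapsto z^3$ induces an endomorphism of the $\P^1$-bundle $(C\times\P^1)/\Gamma\to C/\Gamma$. No non-zero vector field on $\P^1$ is $\Gamma$-invariant, so this bundle has no non-zero vertical vector field and is not split.
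\end{eg}

We say nothing about fiber degree $1$. Such an endomorphism is just an isomorphism $X\simeq g^*X$, and it does not force a splitting: take the non-trivial extension of $\O$ by $\O$ on an elliptic curve, and let $g$ be the multiplication by $2$ (see~\cite{Am}).

\sect{2. Stabilizers}
Fix an integer $d\geq 2$ and two vector spaces $V$ and $W$ of dimension $n+1$. The morphisms $\psi\colon \P(V)\to\P(W)$ given by forms of degree $d$ are parametrized by the complement $\H$ of the resultant hypersurface in $\P(\mathrm{Sym}^dV^*\otimes W)$. Thus $\H$ is an affine variety. The reductive group
\[
G=\PGL(V)\times\PGL(W)
\]
acts on it by $(a,b)\cdot\psi=b\circ\psi\circ a^{-1}$.

Pick $\psi\in\H$ and lift it to a homogeneous map $\Psi\colon V\to W$. Then $\Psi^{-1}(0)=\{0\}$ and $\Psi$ is onto. Let $G_\psi$ be the stabilizer of $\psi$, and let $\widetilde G_\psi$ be its preimage in $\GL(V)\times\GL(W)$. There is a character $c$ of $\widetilde G_\psi$ such that
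\begin{equation}\label{eq:equiv}
b\,\Psi(v)=c(a,b)\,\Psi(av)\qquad\text{for all } (a,b)\in\widetilde G_\psi \text{ and } v\in V.
\end{equation}

\begin{lem}\label{lem:unipotent}
Every element of $\widetilde G_\psi$ is semisimple. The identity components $\widetilde G_\psi^{\,0}$ and $G_\psi^0$ are tori.
\end{lem}

\begin{proof}
Let $(e^M,e^N)$ be a unipotent element of $\widetilde G_\psi$, with $M$ and $N$ nilpotent. Since $\widetilde G_\psi$ is closed, it contains $(e^{tM},e^{tN})$ for all $t\in\bfk$. The additive group has no non-trivial character, so~\eqref{eq:equiv} reads
\[
e^{tN}\Psi(v)=\Psi(e^{tM}v).
\]
Both sides are polynomial in $t$. If $v\neq 0$ and $t^ru$ is the leading term of $e^{tM}v$, the leading term of the right hand side is $t^{dr}\Psi(u)$, because $\Psi(u)\neq 0$. Hence
\begin{equation}\label{eq:deg}
\deg_t\big(e^{tN}\Psi(v)\big)=d\cdot\deg_t\big(e^{tM}v\big)\qquad (v\neq 0).
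\end{equation}
As $\Psi$ is onto, $d$ divides the degree of $e^{tN}w$ for every $w\neq 0$. If $N$ were not $0$, a vector $w\in\ker N^2\setminus\ker N$ would give degree $1$. So $N=0$, and then $M=0$ by~\eqref{eq:deg}.

By the Jordan decomposition, all elements of $\widetilde G_\psi$ are semisimple. A connected linear group with this property is a torus~\cite[Corollary 11.5]{Bor}. Finally, $G_\psi^0$ is the image of $\widetilde G_\psi^{\,0}$.
\end{proof}

Given bases of $V$ and $W$, we denote by $T_d\subset G$ the $n$-dimensional torus of all pairs
\[
\big(\diag(1,t_1,\ldots,t_n),\ \diag(1,t_1^d,\ldots,t_n^d)\big).
\]

\begin{lem}\label{lem:weights}
There are bases of $V$ and $W$ for which $G_\psi^0\subset T_d$.
\end{lem}

\begin{proof}
Decompose $V=\bigoplus V_\chi$ and $W=\bigoplus W_\chi$ into weight spaces for the torus $\widetilde G_\psi^{\,0}$. By~\eqref{eq:equiv}, $\Psi$ maps $V_\chi$ into $W_{c\chi^d}$. This restriction is homogeneous and vanishes only at the origin, so
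\[
\dim V_\chi\leq \dim W_{c\chi^d}.
\]
The map $\chi\mapsto c\chi^d$ is injective, since the character group of a torus is torsion free. As $\dim V=\dim W$, all these inequalities are equalities, and $W$ has no other weight. So, in suitable bases, $\widetilde G_\psi^{\,0}$ acts by $\diag(\chi_0,\ldots,\chi_n)$ on $V$ and by $c\cdot\diag(\chi_0^d,\ldots,\chi_n^d)$ on $W$. Its image in $G$ lies in $T_d$.
\end{proof}

\begin{lem}\label{lem:jordan}
There is a constant $J$, depending only on $n$, such that $G_\psi$ has a closed subgroup of index at most $J$ which is diagonal in some bases of $V$ and $W$.
\end{lem}

\begin{proof}
By~\cite[Lemme 5.11]{BS}, some finite subgroup $\Gamma$ meets every connected component of $\widetilde G_\psi$. The torsion points of the torus $\widetilde G_\psi^{\,0}$ form a normal subgroup $\Theta$ of $\widetilde G_\psi$. Hence $\Gamma\Theta$ is a countable torsion group, and it is Zariski dense in $\widetilde G_\psi$. Being countable, it embeds in $\GL_{2n+2}(\C)$. By the Jordan--Schur theorem~\cite[\S 36]{CR}, it has an abelian subgroup of index at most a constant $J$ that depends only on $n$.

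The Zariski closure of this subgroup is abelian and has index at most $J$ in $\widetilde G_\psi$. Its elements are semisimple by Lemma~\ref{lem:unipotent}, so they can be diagonalized simultaneously, on $V$ and on $W$. We take its image in $G_\psi$.
\end{proof}

\begin{rem}
The absence of unipotent elements is observed in~\cite{Am,AK} for $d>n+1$, by a computation in coordinates. For one-parameter subgroups, Lemma~\ref{lem:weights} is proved in~\cite{AK} with Newton polyhedra.
\end{rem}

\sect{3. Reduction of the structure group}
In this section $G$ may be any reductive group. If $Q\to B$ is a right $G$-torsor and $Z$ is a variety on which $G$ acts on the left, we say that $\theta\colon Q\to Z$ is equivariant if $\theta(p\gamma)=\gamma^{-1}\cdot\theta(p)$ for all $p\in Q$ and $\gamma\in G$.

\begin{pro}\label{pro:reduction}
If $Z$ is affine and $\theta\colon Q\to Z$ is an equivariant morphism, the structure group of $Q$ reduces to the stabilizer of some point of $Z$.
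\end{pro}

\begin{proof}
Let $q\colon Z\to Z\git G=\mathrm{Spec}\,\bfk[Z]^G$ be the quotient map. An invariant function on $Z$ pulls back to an invariant function on $Q$, that is, to an element of $H^0(B,\O_B)=\bfk$. Thus $q\circ\theta$ is constant, and $\theta$ factors through a scheme-theoretic fiber $Z_0$ of $q$.

Choose a point $z\in Z_0$ whose orbit is closed, and let $H$ be its stabilizer, a reductive group. Luna's \'etale slice theorem~\cite[III.1]{Lu} provides a locally closed, $H$-invariant, affine subvariety $S\subset Z$ containing $z$, such that the natural map
\[
G\times^H S\longrightarrow Z\times_{Z\git G}(S\git H)
\]
is an isomorphism. Take the fibers of both sides over the image of $z$ in $S\git H$. This gives a $G$-equivariant isomorphism $G\times^H S_0\simeq Z_0$, where $S_0$ is a fiber of $S\to S\git H$. Projecting to the first factor, we get a $G$-equivariant morphism
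\[
r\colon Z_0\to G/H .
\]
Then $r\circ\theta\colon Q\to G/H$ is equivariant, so it defines a section of $Q/H\to B$. The pull-back of $Q\to Q/H$ by this section is an $H$-torsor $P\subset Q$, and $Q\simeq P\times^H G$.
\end{proof}

\begin{rem}
The idea of mapping $B$ to the affine quotient of $\H$ is due to Amerik~\cite{Am}, and the use of sections of associated bundles to reduce a structure group goes back to Bogomolov~\cite{Bog}. The difficulty in~\cite{Am,AK} comes from the orbits that are not closed. These are handled there with one-parameter subgroups, which produce subbundles but no complement to them; this is why~\cite{AK} assumes that $H^1(B,L)=0$. The retraction $r$ treats all the orbits of $Z_0$ at once.
\end{rem}

\sect{4. Morphisms between two bundles}
We now prove Theorem~A, with $G$ and $\H$ as in Section~2. Let $Q\to B$ be the $G$-torsor whose fiber over $b$ is the set of pairs of isomorphisms
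\[
u\colon \P(V)\to X_b,\qquad v\colon\P(W)\to Y_b .
\]
The bundles associated to $Q$ with fibers $\P(V)$ and $\P(W)$ are $X$ and $Y$. The formula
\[
\theta(u,v)=v^{-1}\circ\varphi\circ u
\]
defines an equivariant morphism $Q\to\H$. By Proposition~\ref{pro:reduction}, there are a point $\psi\in\H$ and a $G_\psi$-torsor $P\to B$ such that
\[
X\simeq P\times^{G_\psi}\P(V),\qquad Y\simeq P\times^{G_\psi}\P(W).
\]

Let $K$ be a closed subgroup of finite index in $G_\psi$. Then $P/K\to B$ is finite and \'etale, of degree $[G_\psi:K]$. The pull-back of $P$ to $P/K$ has a reduction to $K$, namely the $K$-torsor $P\to P/K$. So, if $\nu\colon B'\to B$ is a connected component of $P/K$, then $\nu^*X$ and $\nu^*Y$ are associated to one and the same $K$-torsor.

First take $K=G_\psi^0$. By Lemma~\ref{lem:weights}, $\nu^*X$ and $\nu^*Y$ are associated to one $T_d$-torsor. By Hilbert's Theorem~90, this torsor is given by $n$ line bundles $L_1,\ldots,L_n$, one for each coordinate $t_i$. From the definition of $T_d$ we obtain
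\[
\nu^*X\simeq \P(\O\oplus L_1\oplus\cdots\oplus L_n),\qquad
\nu^*Y\simeq \P(\O\oplus L_1^{d}\oplus\cdots\oplus L_n^{d}).
\]

Next, take for $K$ the subgroup given by Lemma~\ref{lem:jordan}. Then $\nu$ has degree at most $J$. The bundles $\nu^*X$ and $\nu^*Y$ have diagonal structure groups, so they are split. Theorem~A is proved. \qed

\begin{rem}
Properness was used only through the equality $H^0(B,\O_B)=\bfk$. So Theorem~A also holds when $B$ is the complement of a closed subset of codimension $\geq 2$ in a normal projective variety, for instance the locus where two reflexive sheaves are locally free.
\end{rem}

\sect{5. Endomorphisms}
To apply Theorem~A to an endomorphism, we need a cover to which the dynamics lifts.

\begin{lem}\label{lem:lift}
Every cover $B_1\to B$ is dominated by a cover $B'\to B$ to which all endomorphisms of $B$ lift.
\end{lem}

\begin{proof}
Let $N$ be the degree of $B_1\to B$. The \'etale fundamental group of $B$ is topologically finitely generated~\cite[X.2.9]{SGA}, so it has finitely many open subgroups of index at most $N$. Their intersection $\Lambda$ is open and normal. The preimage of such a subgroup by a continuous endomorphism of the group is again open of index at most $N$. Hence $\Lambda$ is mapped into itself by every continuous endomorphism, and the cover defined by $\Lambda$ has the required properties.
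\end{proof}

\begin{proof}[Proof of Theorem~B]
The map $f$ induces a $B$-morphism $X\to g^*X$ of fiber degree $d$. By Theorem~A and Lemma~\ref{lem:lift}, there are a cover $\nu\colon B'\to B$, a lift $g'$ of $g$, and line bundles $L_0=\O,L_1,\ldots,L_n$ such that $\nu^*X\simeq\P(\bigoplus L_i)$ and $\nu^*g^*X\simeq \P(\bigoplus L_i^d)$. Since $\nu^*g^*X=g'^*\nu^*X$, we get
\[
\bigoplus_i g'^*L_i\simeq M\otimes\bigoplus_i L_i^d
\]
for some line bundle $M$. By the Krull--Schmidt theorem~\cite{At}, there is a permutation $\sigma$ of $\{0,\ldots,n\}$ such that $g'^*L_i\simeq M\otimes L_{\sigma(i)}^d$ for all $i$.

Let $m$ be the order of $\sigma$. Iterating, we find a line bundle $M'$, independent of $i$, such that $(g'^{\,m})^*L_i\simeq M'\otimes L_i^{d^m}$. The case $i=0$ shows that $M'$ is trivial.

Conversely, given these isomorphisms, raising the coordinates to the power $d^m$ maps $\nu^*X$ onto $\P(\bigoplus L_i^{d^m})\simeq (g'^{\,m})^*\nu^*X$. This defines an endomorphism over $g'^{\,m}$.
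\end{proof}

We write $N^1(X)$ for the space of real divisor classes modulo numerical equivalence. The next lemma and its proof come from~\cite{Am}; see also~\cite[Lemma 6.2]{LS}.

\begin{lem}\label{lem:iterate}
Let $B$ be a smooth projective variety and let $f$ be a surjective endomorphism of a $\P^n$-bundle $X\to B$. Some iterate $f^m$ lies over a surjective endomorphism $g$ of $B$. The eigenvalues of $(f^m)^*$ on $N^1(X)$ are the fiber degree of $f^m$ and the eigenvalues of $g^*$ on $N^1(B)$.
\end{lem}

\begin{proof}
A line bundle that is trivial on the fibers comes from $B$. Thus $\Pi=\pi^*N^1(B)$ is the hyperplane of classes of degree $0$ on the fibers. The non-zero polynomial $D\mapsto D^{\dim X}$ vanishes on $\Pi$, and the invertible linear map $f^*$ multiplies this polynomial by $\deg f$. Its zero set contains finitely many hyperplanes, so some $(f^m)^*$ preserves $\Pi$.

If $A$ is ample on $B$, then $(\pi\circ f^m)^*A$ has degree $0$ on the fibers. Hence $\pi\circ f^m$ is constant on each fiber, and it can be written $g\circ\pi$. Finally, $(f^m)^*$ acts as $g^*$ on $\Pi$, and as the multiplication by the fiber degree on $N^1(X)/\Pi$.
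\end{proof}

\begin{proof}[Proof of Corollary~C]
Assertion~(1) follows from Theorem~B, since $\P(E)\simeq\P(E')$ over $B$ implies that $E$ is a twist of $E'$ by a line bundle.

A complete toric variety is simply connected~\cite[\S 3.2]{Fu}, so Theorem~B gives one implication in~(2). For the other one, the square map of the torus extends to an endomorphism $g$ of $B$ with $g^*L\simeq L^2$ for every line bundle $L$, and we use the converse part of Theorem~B.

For~(3), recall that a surjective endomorphism $f$ is int-amplified when all eigenvalues of $f^*$ on $N^1$ have modulus $>1$, and that polarized endomorphisms have this property. Let $X\to B$ be the last bundle of the tower. By Lemma~\ref{lem:iterate}, an iterate of $f$ has fiber degree $\geq 2$ and lies over an int-amplified endomorphism of $B$. By induction on the length of the tower, $B$ is toric. Then $X$ is split by~(2), and a split bundle over a toric variety is toric.
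\end{proof}

\sect{6. Arithmetic degrees}
Here $\bfk=\Qbar\subset\C$, and $B$ is a smooth projective variety of dimension $s\geq 1$. For a surjective endomorphism $g$ of $B$, the {\bf dynamical degree} $\lambda_1(g)\geq 1$ is the spectral radius of $g^*$ on $N^1(B)$. If $A$ is ample, then
\[
\lambda_1(g)=\lim_{k\to\infty}\big((g^k)^*A\cdot A^{s-1}\big)^{1/k}.
\]
In particular, a lift of $g$ to a cover is surjective and has the same dynamical degree. If $h_A$ is a height attached to $A$, the {\bf arithmetic degree} of a point $x$ is
\[
\alpha_g(x)=\lim_{k\to\infty}\max\{1,h_A(g^k(x))\}^{1/k}.
\]
The limit exists, does not depend on $A$, and is at most $\lambda_1(g)$; see~\cite{KS1,KS2}. The conjecture of Kawaguchi and Silverman asserts that $\alpha_g(x)=\lambda_1(g)$ whenever the orbit of $x$ is Zariski dense. It holds for $g$ as soon as it holds for an iterate of $g$.

\begin{pro}\label{pro:product}
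Let $f$ be an endomorphism of a $\P^n$-bundle $X\to B$ that lies over a surjective endomorphism $g$. Assume that its fiber degree $d$ satisfies $d>\lambda_1(g)$. Then there is a cover $\nu\colon B'\to B$ such that $\nu^*X\simeq B'\times\P^n$ and $f$ lifts to a product $g'\times\psi$, where $\psi$ is an endomorphism of $\P^n$ given by forms of degree $d$.
\end{pro}

\begin{proof}
We have $d\geq 2$, so Theorem~B applies. Set $\gamma=g'^{\,m}$ and $e=d^m$. Then $\gamma^*L_i\simeq L_i^{e}$ and $e>\lambda_1(\gamma)$. Thus each $L_i$ is numerically trivial, and some positive power of $L_i$ lies in the kernel of the endomorphism $\gamma^*-e$ of the abelian variety $\Pic^0(B')$.

Let us show that this kernel is finite. Suppose that $\omega\neq 0$ is a holomorphic $1$-form on $B'$ with $\gamma^*\omega=\mu\,\omega$. Let $\kappa$ be a K\"ahler form in an ample class $A$, and choose $C$ with $i\,\omega\wedge\bar\omega\leq C\kappa$. Pulling back by $\gamma^k$ and integrating, we get
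\[
|\mu|^{2k}\int_{B'} i\,\omega\wedge\bar\omega\wedge\kappa^{s-1}\leq C\,\big((\gamma^k)^*A\cdot A^{s-1}\big).
\]
So $|\mu|^2\leq\lambda_1(\gamma)$, and $|\mu|<e$. By Hodge symmetry, $\gamma^*-e$ is invertible on the tangent space $H^1(B',\O)$ of $\Pic^0(B')$. Its kernel is therefore finite.

Hence the $L_i$ are torsion, and they become trivial on a further cover. By Lemma~\ref{lem:lift} we may assume that $\nu^*X\simeq B'\times\P^n$ and that $g$ still has a lift $g'$. Then $f$ lifts to $(b,y)\mapsto(g'(b),\psi_b(y))$. The morphism $b\mapsto\psi_b$ is constant, because $B'$ is projective and $\H$ is affine.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Let $f$ be a surjective endomorphism of a $\P^n$-bundle $X\to B$. By Lemma~\ref{lem:iterate} we may assume that $f$ lies over $g$, with fiber degree $d$, and then $\lambda_1(f)=\max\{d,\lambda_1(g)\}$. Let $x\in X(\Qbar)$ have a dense orbit. We must show that $\alpha_f(x)\geq\lambda_1(f)$.

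\smallskip

{\bf Case 1: $d\leq\lambda_1(g)$.} The orbit of $\pi(x)$ is dense in $B$. An ample height on $X$ dominates the pull-back of an ample height on $B$, up to constants. So
\[
\alpha_f(x)\geq\alpha_g(\pi(x))=\lambda_1(g)=\lambda_1(f).
\]

{\bf Case 2: $d>\lambda_1(g)$.} Apply Proposition~\ref{pro:product} and lift $x$ to a point $(b,y)$ of $B'\times\P^n$. The projection to $X$ is finite, so the orbit of $(b,y)$ under $g'\times\psi$ is dense and has the same arithmetic degree as $x$. In particular, $y$ is not preperiodic under $\psi$. By Northcott's theorem its canonical height is positive, and the height of $\psi^k(y)$ grows like $d^k$. Thus $\alpha_f(x)\geq d=\lambda_1(f)$.
\end{proof}

\sect{7. Positive characteristic}
Assume now that $\bfk$ has characteristic $p>0$. The relative Frobenius morphism gives a map of fiber degree $p$ on every projective bundle, so one should at least require separability. This is not enough; compare with the study of separable endomorphisms of surfaces in~\cite{Na}.

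Let $B$ be a supersingular elliptic curve. Choose a non-zero class $\xi\in H^1(B,\O)$, represented by a cocycle $(\xi_{ij})$ on an affine covering $(U_i)$. The Frobenius acts by $0$ on $H^1(B,\O)$, so $\xi_{ij}^p=a_j-a_i$ for some $a_i\in\O(U_i)$. Glue the products $U_i\times\P^1$ by
\[
z_j=z_i+\xi_{ij}.
\]
The result is $X=\P(E)$, where $E$ is the non-trivial extension of $\O$ by $\O$. Since $z_j^p-a_j=z_i^p-a_i$, the formulas
\[
z_i\mapsto z_i^p+z_i-a_i
\]
define an endomorphism of $X$ over the identity of $B$. It is separable and has fiber degree $p$.

Let $\nu\colon B'\to B$ be a cover. Its degree is prime to $p$ because $B$ is supersingular, so the trace map shows that $\nu^*\xi\neq 0$. Thus $\nu^*E$ is a non-trivial extension of $\O$ by $\O$, and $h^0(\nu^*E)=1$. If $\nu^*E$ were a sum of two line bundles, these would be its Jordan--H\"older factors as a semistable bundle; both would be trivial, and we would have $h^0(\nu^*E)=2$. So $X$ splits on no cover of $B$.

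The step that fails is Lemma~\ref{lem:unipotent}: the map $z\mapsto z^p+z$ intertwines the translations by $t$ and by $t^p+t$.

\begin{thebibliography}{99}

\bibitem{Am} E. Amerik, On endomorphisms of projective bundles, \emph{Manuscripta Math.} 111 (2003), 17--28.

\bibitem{AK} E. Amerik and A. Kuznetsova, Endomorphisms of projective bundles over a certain class of varieties, \emph{Bull. Korean Math. Soc.} 54 (2017); arXiv:1609.00910.

\bibitem{At} M. F. Atiyah, On the Krull--Schmidt theorem with application to sheaves, \emph{Bull. Soc. Math. France} 84 (1956), 307--317.

\bibitem{Bog} F. A. Bogomolov, Holomorphic tensors and vector bundles on projective varieties, \emph{Math. USSR Izv.} 13 (1979), 499--555.

\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{BS} A. Borel and J.-P. Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, \emph{Comment. Math. Helv.} 39 (1964), 111--164.

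\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.

\bibitem{Fa} N. Fakhruddin, Questions on self maps of algebraic varieties, \emph{J. Ramanujan Math. Soc.} 18 (2003), 109--122.

\bibitem{Fu} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{GNZ} J. Gonz\'alez-Anaya, B. Nasserden and S. Zotine, Dynamics of projectivized toric vector bundles, arXiv:2510.26757.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental} (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

\bibitem{KS1} S. Kawaguchi and J. H. Silverman, On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties, \emph{J. Reine Angew. Math.} 713 (2016), 21--48.

\bibitem{KS2} S. Kawaguchi and J. H. Silverman, Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5009--5035.

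\bibitem{LS} J. Lesieutre and M. Satriano, Canonical heights on hyper-K\"ahler varieties and the Kawaguchi--Silverman conjecture, \emph{Int. Math. Res. Not.} (2021); arXiv:1802.07388.

\bibitem{LM} S. Li and Y. Matsuzawa, A note on Kawaguchi--Silverman conjecture, arXiv:2003.01161.

\bibitem{Lu} D. Luna, Slices \'etales, \emph{Bull. Soc. Math. France, M\'emoire} 33 (1973), 81--105.

\bibitem{Ma} Y. Matsuzawa, Kawaguchi--Silverman conjecture for endomorphisms on several classes of varieties, \emph{Adv. Math.} 366 (2020); arXiv:1902.06072.

\bibitem{MSS} Y. Matsuzawa, K. Sano and T. Shibata, Arithmetic degrees and dynamical degrees of endomorphisms on surfaces, \emph{Algebra Number Theory} 12 (2018); arXiv:1701.04369.

\bibitem{MWY} S. Meng, L. Wang and T. Yang, Dynamical Iitaka theory on Fano contractions, arXiv:2506.16057.

\bibitem{Na} N. Nakayama, Separable endomorphisms of surfaces in positive characteristic, in \emph{Algebraic geometry in East Asia, Seoul 2008}, Adv. Stud. Pure Math. 60, 2010.

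\bibitem{NZ} B. Nasserden and S. Zotine, Dynamics of endomorphisms for projective bundles on elliptic curves, arXiv:2310.03313.

\end{thebibliography}

\end{document}
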